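\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IF}{\mathbb F}
\newcommand{\IN}{\mathbb N}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\w}{\omega}
\newcommand{\up}{{\uparrow}}
\newcommand{\pr}{\mathrm{pr}}

\title[A non-contractible Peano semilattice]{A non-contractible topological semilattice on a Peano continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a compact, connected, locally connected, metrizable topological semilattice that is not contractible. It can be chosen so that none of its non-empty open subsets is contractible in the whole space. We also construct such a semilattice with an identity that is not locally contractible. The main tool is the following fact: for every $K$ and a suitable $n$, the space $\CP^n$ is not contractible in the space of its subsets with at most $K$ points.
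\end{abstract}

\maketitle

This paper concerns the homotopy properties of \emph{Peano semilattices}, that is, topological semilattices whose underlying space is a Peano continuum (a compact, connected, locally connected, metrizable space). We present a Peano semilattice that is neither contractible nor locally contractible. The example shows that the theorem of Dyer and Shields \cite{DS}, by which a compact connected metrizable topological \emph{lattice} has both properties, loses both of its conclusions for semilattices, even when local connectedness is assumed.

A continuous semilattice operation restricts the underlying space severely. By a theorem of Wallace \cite{Wal}, a compact connected semilattice is acyclic in \v Cech cohomology. A Peano semilattice has trivial homotopy groups and is locally $n$-connected for every $n$, so a finite-dimensional one is an absolute retract; see Brown \cite{Br}, McWaters \cite{McW}, and Lawson and Williams \cite{LW}. A Peano semilattice of any dimension is an absolute retract if it has small subsemilattices in the sense of Lawson \cite{L1}. Indeed, it is then a retract of its hyperspace, which is an absolute retract by Wojdys\l awski's theorem \cite{Woj}. However, Lawson \cite{L2} discovered compact connected semilattices without small subsemilattices.

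These papers left open whether every Peano semilattice is contractible, or locally contractible, and we know of no published answer. We answer both questions in the negative (Theorem~\ref{t:main}). In particular, a Peano semilattice need not have even the homotopy type of an absolute neighborhood retract. A Peano semilattice with an identity is always contractible, but we show that it can still fail to be locally contractible (Theorem~\ref{t:unit}).

The construction has a cohomological part and an order-theoretic part. In Sections~\ref{s1} and \ref{s2} we show that the singletons of a large complex projective space cannot be moved onto the base point through sets with a bounded number of points. For sets with at most three points, the non-contractibility of the subspace of singletons was observed by Kallel and Sjerve \cite{KS}. We need arbitrarily many points, and for this we glue mod $p$ cohomology classes after raising them to $p$th powers, a device taken from Quillen \cite{Q}. In Sections~\ref{s3} and \ref{s4} we assemble the hyperspaces of projective spaces into one Peano semilattice. Here we follow the method of Lawson \cite{L2}, with hyperspaces in place of his finite semilattices. In Section~\ref{s5} two copies of this semilattice are joined at a point so that each copy obstructs the contraction of the other, as in the classical one-point unions of cones, cf.\ \cite{Gr}.

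All spaces in this paper are metrizable and all maps are continuous. The operation of a semilattice is jointly continuous and is written as a supremum $\vee$. Thus an identity is a least element and a zero is a largest element.

\section{Gluing cohomology classes along a symmetric map}\label{s1}

In this section we fix a prime $p$ and write $H^*$ for \v Cech cohomology with coefficients in the field $\IF_p$. We shall use four standard properties of this theory on compact spaces. For the first three see \cite[Ch.~X]{ES} and \cite[Ch.~6]{Sp}, and for the last one see \cite[III.7.2]{Bre}.
\begin{itemize}
\item[(H1)] If $X$ is the intersection of a decreasing sequence of compact spaces $X_m$, then $H^*(X)=\varinjlim H^*(X_m)$.
\item[(H2)] A map of compact pairs $(X,A)\to(Y,B)$ that sends $X\setminus A$ bijectively onto $Y\setminus B$ induces an isomorphism $H^*(Y,B)\to H^*(X,A)$. Comparing the exact sequences of the two pairs, we get the following: if a class on $B$ and a class on $X$ have the same pullback to $A$, then both come from one class on $Y$.
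\item[(H3)] If a compact space is covered by $m$ closed sets and a class $x$ vanishes on each of them, then $x^m=0$. (This follows from the existence of relative cup products.)
\item[(H4)] If a finite group $G$ of order prime to $p$ acts on a compact space $X$, then the orbit map induces an isomorphism of $H^*(X/G)$ onto the ring of $G$-invariant classes in $H^*(X)$.
\end{itemize}

Let $P$ be a compact space with a base point $*$. By the \emph{faces} of $P^k$ we mean the $k(k+1)/2$ closed sets
$$\{z\in P^k:z_a=z_b\}\quad(a<b)\qquad\mbox{and}\qquad\{z\in P^k:z_a=*\}.$$
Their union is denoted by $\Delta_k$. The symmetric group $\Sigma_k$ acts on the pair $(P^k,\Delta_k)$ by permuting the coordinates.

\begin{prop}\label{p:glue}
Let $1\le k<p$ and let $j:(P^k,\Delta_k)\to(F,F')$ be a $\Sigma_k$-invariant map of compact pairs that induces a bijection of $(P^k\setminus\Delta_k)/\Sigma_k$ onto $F\setminus F'$. Let $u\in H^{2d}(F')$ and let $v\in H^{2d}(P^k)$ be $\Sigma_k$-invariant. If the pullback of $u$ to each face equals the restriction of $v$ to that face, then there is a class $w\in H^{2dp^2}(F)$ with $w|F'=u^{p^2}$ and $j^*w=v^{p^2}$.
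\end{prop}

\begin{proof}
The class $x=(j|\Delta_k)^*u-v|\Delta_k$ vanishes on every face, and there are fewer than $p^2$ faces. So $x^{p^2}=0$ by (H3). Classes of even degree commute, and hence
\begin{equation}\label{e:frob}
(j|\Delta_k)^*u^{p^2}=v^{p^2}|\Delta_k.
\end{equation}
Put $X=P^k/\Sigma_k$ and $A=\Delta_k/\Sigma_k$, and let $\bar j:(X,A)\to(F,F')$ be the map induced by $j$. Since $p$ does not divide $k!$, property (H4) shows that $v$ is the pullback of a class $\bar v\in H^{2d}(X)$ and that the homomorphism $H^*(A)\to H^*(\Delta_k)$ is injective. Thus \eqref{e:frob} implies that $u^{p^2}$ and $\bar v^{p^2}$ have the same pullback to $A$. It remains to apply (H2) to $\bar j$.
\end{proof}

The classes $v$ will be given by two families of polynomials in $\IF_p[X_1,\dots,X_k]$. For $\lambda\in\IF_p^k$ write $\lambda\cdot X=\lambda_1X_1+\dots+\lambda_kX_k$. Let
$$\varphi_k=\prod\{\lambda\cdot X:\lambda\in\IF_p^k,\;\lambda_1+\dots+\lambda_k=1\},$$
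and let $\psi_k$ be the coefficient of $Y^{p^{k-1}}$ in the polynomial
$$D_k(Y)=\prod_{\lambda\in\IF_p^k}(Y-\lambda\cdot X).$$
Up to sign, $\psi_k$ is one of the invariants of Dickson \cite{Di}.

\begin{prop}\label{p:poly}
The polynomials $\varphi_k$ and $\psi_k$ are symmetric and homogeneous, of degrees $p^{k-1}$ and $(p-1)p^{k-1}$. Moreover, $\varphi_1=X_1$, $\psi_1=-X_1^{p-1}$, and for $k\ge2$
\begin{enumerate}
\item the substitution $X_k=X_{k-1}$ turns $\varphi_k$ into $\varphi_{k-1}^p$ and $\psi_k$ into $\psi_{k-1}^p$;
\item the substitution $X_k=0$ turns $\varphi_k$ into $0$ and $\psi_k$ into $\psi_{k-1}^p$.
\end{enumerate}
\end{prop}

\begin{proof}
Symmetry and the degrees are clear from the definitions, and $D_1(Y)=Y^p-X_1^{p-1}Y$. The map
$$\IF_p^k\to\IF_p^{k-1},\qquad\lambda\mapsto(\lambda_1,\dots,\lambda_{k-2},\lambda_{k-1}+\lambda_k),$$
is $p$-to-one and preserves the sum of the coordinates. So the first substitution turns $\varphi_k$ into $\varphi_{k-1}^p$ and $D_k$ into $D_{k-1}^p$. The second substitution also turns $D_k$ into $D_{k-1}^p$, and it annihilates the factor $X_k$ of $\varphi_k$. Finally, in characteristic $p$ the coefficient of $Y^{p^{k-1}}$ in $D_{k-1}^p$ is $\psi_{k-1}^p$.
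\end{proof}

\section{Moving singletons in the spaces of finite subsets}\label{s2}

For a compact metric space $P$ let $\exp P$ be the hyperspace of non-empty closed subsets of $P$ with the Hausdorff metric. It is a compact semilattice under union, and it is a Peano continuum whenever $P$ is, see \cite{Woj}. For a base point $*\in P$ put
$$\exp_kP=\{A\in\exp P:|A|\le k\},\qquad\exp_k(P,*)=\{A\in\exp_kP:*\in A\}.$$

\begin{thm}\label{t:class}
Let $K\ge2$, let $p>K$ be a prime, and let $P=\CP^n$ with $n\ge p^{3K}$. Then there are mod $p$ cohomology classes of positive degree
\begin{enumerate}
\item $u\in H^*(\exp_KP)$, which vanishes on $\exp_K(P,*)$ and has non-zero pullback under the map $P\to\exp_KP$, $z\mapsto\{z\}$;
\item $u'\in H^*(\exp_K(P,*))$, which has non-zero pullback under the map $P\to\exp_K(P,*)$, $z\mapsto\{z,*\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove both items by one induction. Define compact spaces $F_0\subset\dots\subset F_K$, and for $1\le k\le K$ maps $j_k:P^k\to F_k$ and polynomials $\chi_k$, as follows. For the first item let
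$$F_k=\exp_kP\cup\exp_K(P,*),\quad j_k(z)=\{z_1,\dots,z_k\},\quad\chi_k=\varphi_k,$$
where $\exp_0P=\emptyset$. For the second item let
$$F_k=\exp_{k+1}(P,*),\quad j_k(z)=\{*,z_1,\dots,z_k\},\quad\chi_k=\psi_k.$$
In both cases $j_k(\Delta_k)\subset F_{k-1}$, and $j_k$ induces a bijection of $(P^k\setminus\Delta_k)/\Sigma_k$ onto $F_k\setminus F_{k-1}$.

Recall that $H^*(P)=\IF_p[c]/(c^{n+1})$ with $c$ of degree $2$. Let $c_a\in H^2(P^k)$ be the pullback of $c$ under the $a$th projection, and put $v_k=\chi_k(c_1,\dots,c_k)$. This class is $\Sigma_k$-invariant. Starting from $u_0=0$, we shall construct classes $u_k\in H^*(F_k)$ of degree $2p^{2k}\deg\chi_k$ such that
\begin{equation}\label{e:ind}
u_k|F_{k-1}=u_{k-1}^{p^3}\quad\mbox{and}\quad j_k^*u_k=v_k^{p^{2k}}\qquad(1\le k\le K).
\end{equation}
The first equality implies that all $u_k$ vanish on $F_0$.

The only face of $P^1$ is the point $*$. So $u_1$ is provided by Proposition~\ref{p:glue}, applied to the classes $0$ and $v_1$.

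Let $k\ge2$ and suppose that $u_{k-1}$ has been constructed. The classes $u_{k-1}^p$ and $v_k^{p^{2k-2}}$ have the same even degree. We check that they agree on all faces. By symmetry it is enough to consider the faces $z_k=z_{k-1}$ and $z_k=*$, each of which we identify with $P^{k-1}$.

On the face $z_k=z_{k-1}$ the map $j_k$ coincides with $j_{k-1}$, and $v_k$ restricts to $v_{k-1}^p$ by Proposition~\ref{p:poly}(1). So both classes give $v_{k-1}^{p^{2k-1}}$. For the second item the same argument applies to the face $z_k=*$, by Proposition~\ref{p:poly}(2). For the first item, $j_k$ maps this face into $F_0$ and $v_k$ vanishes on it, so both classes give zero. Now Proposition~\ref{p:glue} yields a class $u_k$ satisfying \eqref{e:ind}.

It follows from \eqref{e:ind} that
$$j_1^*(u_K|F_1)=v_1^{p^{3K-1}}=\pm c^d,\quad\mbox{where }0<d=p^{3K-1}\deg\chi_1<n.$$
This class is not zero. In the first case we take $u=u_K$, and in the second we take $u'=u_K|\exp_K(P,*)$.
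\end{proof}

We need the same obstructions for sets that are close to finite sets. For $A\in\exp P$ let $\rho_k(A)$ be the least $r\ge0$ such that $A$ is covered by $k$ closed balls of radius $r$ with (not necessarily distinct) centers in $P$. The function $\rho_k$ is $1$-Lipschitz, is monotone with respect to inclusion, and vanishes exactly on $\exp_kP$. Also
\begin{equation}\label{e:rho}
\rho_{k+1}(A)\le\rho_k(A)\quad\mbox{and}\quad\rho_{2k}(A\cup B)\le\max\{\rho_k(A),\rho_k(B)\}.
\end{equation}
From now on projective spaces carry the Fubini--Study metric.

\begin{cor}\label{c:nbhd}
For every $K\ge2$ there are a complex projective space $P$ with a base point $*$ and a number $\delta>0$ such that the sets
$$N=\{A\in\exp P:\rho_K(A)\le\delta\}\quad\mbox{and}\quad N^*=\{A\in N:*\in A\}$$
have the following properties:
\begin{enumerate}
\item the map $P\to N$, $z\mapsto\{z\}$, is not homotopic in $N$ to a map with values in $N^*$;
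\item the map $P\to N^*$, $z\mapsto\{z,*\}$, is not null-homotopic in $N^*$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $P$, $u$ and $u'$ from Theorem~\ref{t:class}. As $\delta\to0$, the compact sets $N$ and $N^*$ decrease to $\exp_KP$ and $\exp_K(P,*)$, respectively. By (H1), for a sufficiently small $\delta$ the class $u$ extends to a class on $N$ that vanishes on $N^*$, and $u'$ extends to a class on $N^*$. Both items now follow from the homotopy invariance of cohomology.
\end{proof}

\section{Attaching an interval to a product of semilattices}\label{s3}

This section contains two general constructions of compact semilattices. The first one is a version of Lawson's construction from \cite{L2}.

Let $L_i$, $i\in\IN=\{1,2,\dots\}$, be compact semilattices. Let $\sigma_i:L_i\to[0,1]$ be continuous order-preserving functions such that
\begin{equation}\label{e:sub}
\sigma_i(a\vee b)\le\max\{\sigma_i(a),\sigma_i(b)\}+\tfrac1i\quad\mbox{for all }a,b\in L_i.
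\end{equation}
Consider the closed subspace
$$T=\Big\{(t,(a_i))\in[0,1]\times\prod_{i\in\IN}L_i:\sigma_i(a_i)\le t\mbox{ for all }i\in\IN\Big\}$$
with the coordinatewise order.

\begin{prop}\label{p:T}
The ordered space $T$ is a compact topological semilattice.
\end{prop}

\begin{proof}
Since the functions $\sigma_i$ preserve order, any two points $(t,(a_i))$ and $(t',(a_i'))$ have a least upper bound in $T$, namely $(t'',(a_i\vee a_i'))$ with
$$t''=\max\{t,t',\sup_{i\in\IN}\sigma_i(a_i\vee a_i')\}.$$
By \eqref{e:sub} we have $\sigma_i(a_i\vee a_i')\le\max\{t,t'\}+1/i$. Hence $t''$ differs by at most $1/m$ from $\max\{t,t',\max_{i\le m}\sigma_i(a_i\vee a_i')\}$. So $t''$ is a uniform limit of continuous functions on $T\times T$, and the operation is continuous.
\end{proof}

The second construction joins two copies of a semilattice at a point. For a semilattice $L$ and a point $e\in L$ let $\up e=\{x\in L:x\ge e\}$ and
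$$W(L,e)=(L\times\{e\})\cup(\{e\}\times L)\cup(\up e\times\up e)\subset L\times L.$$

\begin{prop}\label{p:W}
If $L$ is a Peano semilattice, then so are $\up e$ and $W(L,e)$. If one coordinate of a point of $W(L,e)$ differs from $e$, then the other belongs to $\up e$.
\end{prop}

\begin{proof}
The subsemilattice $\up e$ is the image of $L$ under the map $x\mapsto x\vee e$, so it is a Peano continuum. Thus $W(L,e)$ is a union of three Peano continua with the common point $(e,e)$, and is itself a Peano continuum. Each of the three sets is a subsemilattice of $L\times L$, and the supremum of two points taken from different sets lies in $\up e\times\up e$. The last statement is immediate from the definition.
\end{proof}

\section{Attaching an interval to a product of hyperspaces}\label{s4}

For every $i\in\IN$ apply Corollary~\ref{c:nbhd} with $K=2^i$, and denote the resulting objects by $P_i$, $*_i$, $\delta_i$, $N_i$ and $N_i^*$. Define a function $\sigma_i:\exp P_i\to[0,1]$ by
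$$\sigma_i(A)=\max_{1\le l\le i}\,\min\Big\{\frac li,\frac{\rho_{2^l}(A)}{\delta_i}\Big\}.$$
Roughly speaking, $i\,\sigma_i(A)$ is the binary logarithm of the number of small balls needed to cover $A$, cut off at $i$.

\begin{lem}\label{l:sigma}
The function $\sigma_i$ is continuous, preserves order, and satisfies \eqref{e:sub}. Moreover,
\begin{enumerate}
\item $\sigma_i(A)=0$ if $|A|\le2$;
\item $A\in N_i$ if $\sigma_i(A)<1$;
\item if $1\le l\le i$ and $\frac{l-1}i\le t<\frac li$, then $\sigma_i(A)\le t$ is equivalent to $\rho_{2^l}(A)\le\delta_it$.
\end{enumerate}
\end{lem}

\begin{proof}
Continuity, monotonicity and the first item follow from the properties of the functions $\rho_k$. In the definition of $\sigma_i(A\cup B)$ the term with $l=1$ is at most $1/i$. By \eqref{e:rho}, a term with $l\ge2$ is at most
$$\frac1i+\min\Big\{\frac{l-1}i,\frac{\max\{\rho_{2^{l-1}}(A),\rho_{2^{l-1}}(B)\}}{\delta_i}\Big\}\le\frac1i+\max\{\sigma_i(A),\sigma_i(B)\}.$$
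This proves \eqref{e:sub}. The second item is seen from the term with $l=i$. In the third item the terms with indices $m<l$ are automatically at most $t$, while a term with index $m\ge l$ is at most $t$ if and only if $\rho_{2^m}(A)\le\delta_it$. By \eqref{e:rho} the strongest of these conditions is the one with $m=l$.
\end{proof}

\begin{lem}\label{l:param}
For $P=\CP^n$ and $k\in\IN$ there are a Peano continuum $M$ and a map $\Theta:[0,\infty)\times M\to\exp P$ such that
$$\Theta(\{r\}\times M)=\{A\in\exp P:\rho_k(A)\le r\}\quad\mbox{for all }r\ge0.$$
\end{lem}

\begin{proof}
Let $D$ be the closed unit ball of the tangent space of $P$ at $*$, and let $E$ be the Riemannian exponential map at $*$. By the Hopf--Rinow theorem, $E(rD)$ is the closed ball of radius $r$ centered at $*$. The unitary group $U(n+1)$ acts transitively on $P$ by isometries. Put $M=(U(n+1)\times\exp D)^k$ and
$$\Theta\big(r,(g_a,C_a)_{a=1}^k\big)=\bigcup_{a=1}^kg_aE(rC_a).$$
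This map is continuous, and each set in $\Theta(\{r\}\times M)$ is covered by $k$ balls of radius $r$.

Conversely, let $A\in\exp P$ be covered by $k$ closed balls of radius $r$. Repeating some of them if necessary, we may assume that each ball meets $A$. Write their centers as $g_1(*),\dots,g_k(*)$. The sets $C_a=\{\xi\in D:g_aE(r\xi)\in A\}$ are closed and non-empty, and $A=\bigcup_ag_aE(rC_a)$.
\end{proof}

For the rest of the paper $T$ denotes the semilattice of Proposition~\ref{p:T} built from the semilattices $L_i=\exp P_i$ and the functions $\sigma_i$.

\begin{thm}\label{t:peano}
The space $T$ is a Peano continuum.
\end{thm}

\begin{proof}
For $m\in\IN$ consider the compact space
$$T_m=\Big\{(t,A_1,\dots,A_m)\in[0,1]\times\prod_{i\le m}\exp P_i:\sigma_i(A_i)\le t\mbox{ for all }i\le m\Big\}.$$
We first show that $T_m$ is a Peano continuum. Divide $[0,1]$ into $m!$ equal intervals and let $J=[a,b]$ be one of them. By Lemma~\ref{l:sigma}(3) there are numbers $k_1,\dots,k_m$ such that for $t\in[a,b)$ the condition $\sigma_i(A)\le t$ means $\rho_{k_i}(A)\le\delta_it$. Let $M_i$ and $\Theta_i$ be given by Lemma~\ref{l:param} for $P_i$ and $k_i$. The image $Q_J$ of the map
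$$J\times\prod_{i\le m}M_i\ni(t,\mu_1,\dots,\mu_m)\mapsto\big(t,\Theta_1(\delta_1t,\mu_1),\dots,\Theta_m(\delta_mt,\mu_m)\big)$$
is a Peano continuum. Over $[a,b)$ it coincides with $T_m$. This part of $Q_J$ is dense in $Q_J$, so $Q_J\subset T_m$.

Consequently, $T_m$ is the union of the finitely many Peano continua $Q_J$ and the Peano continuum $\{1\}\times\prod_{i\le m}\exp P_i$. Each of them meets the arc $\{(t,\{*_1\},\dots,\{*_m\}):t\in[0,1]\}\subset T_m$. Hence $T_m$ is a Peano continuum.

The fiber of the projection $\pr_m:T\to T_m$ over a point $(t,A_1,\dots,A_m)$ is homeomorphic to $\prod_{i>m}\sigma_i^{-1}[0,t]$. Each factor is non-empty and connected: for $t<1$ this follows from Lemmas~\ref{l:sigma}(3) and \ref{l:param}, and for $t=1$ the factor is $\exp P_i$. So $\pr_m$ is a closed surjection with connected fibers, and therefore $\pr_m^{-1}(V)$ is connected for every connected open set $V\subset T_m$. These preimages, for all $m$ and $V$, form a base of $T$ that contains $T$ itself. Thus $T$ is connected and locally connected.
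\end{proof}

We fix some notation for $T$. Let $\tau:T\to[0,1]$ and $\pi_i:T\to\exp P_i$ be the coordinate projections. Put $e=(0,(\{*_i\})_{i\in\IN})\in T$, so that
$$\up e=\{x\in T:*_i\in\pi_i(x)\mbox{ for all }i\in\IN\}.$$
Since $\sigma_i(\pi_i(x))\le\tau(x)$, Lemma~\ref{l:sigma}(2) gives
\begin{equation}\label{e:N}
\pi_i(x)\in N_i\ \mbox{ if }\tau(x)<1,\qquad\pi_i(x)\in N_i^*\ \mbox{ if }\tau(x)<1\mbox{ and }x\in\up e.
\end{equation}
For $z\in P_i$ let $f_i(z)$ and $g_i(z)$ be the points obtained from $e$ by replacing the coordinate $\{*_i\}$ with $\{z\}$ and with $\{z,*_i\}$, respectively. By Lemma~\ref{l:sigma}(1) this defines maps $f_i:P_i\to T$ and $g_i:P_i\to\up e$. By the definition of the product topology, each neighborhood of $e$ contains $f_i(P_i)\cup g_i(P_i)$ for all sufficiently large $i$.

\section{A Peano semilattice that is not contractible}\label{s5}

A subset $U$ of a space $X$ is \emph{contractible in $X$} if the inclusion $U\to X$ is null-homotopic. The space $X$ is \emph{locally contractible} if each neighborhood $V$ of each point contains a neighborhood of that point which is contractible in $V$. We can now prove the main theorem.

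\begin{thm}\label{t:main}
There are a Peano semilattice $S$ and a point $o\in S$ such that no neighborhood of $o$ is contractible in $S$. In particular, $S$ is neither contractible nor locally contractible.
\end{thm}

\begin{proof}
Let $S=W(T,e)$ and $o=(e,e)$. By Theorem~\ref{t:peano} and Proposition~\ref{p:W}, $S$ is a Peano semilattice.

Suppose that a neighborhood $U$ of $o$ is contractible in $S$. Let $e_1=(1,(\{*_i\})_{i\in\IN})\in\up e$. Since $S$ is path-connected, there is a homotopy
$$H=(H_1,H_2):U\times[0,1]\to S\subset T\times T$$
from the inclusion to the constant map with value $(e_1,e_1)$. The function
$$s\mapsto\max\{\tau H_1(o,s),\tau H_2(o,s)\}$$
is continuous, equals $0$ at $s=0$ and equals $1$ at $s=1$. Let $s_0$ be the first moment at which it equals $\frac12$. Interchanging the two coordinates is a homeomorphism of $S$ that fixes $o$, so we may assume that $\tau H_2(o,s_0)=\frac12$. We also have $\tau H_1(o,s)\le\frac12$ for all $s\le s_0$. By the compactness of $[0,s_0]$, there is a neighborhood $V\subset U$ of $o$ such that
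$$\tau H_1<1\ \mbox{ on }V\times[0,s_0]\qquad\mbox{and}\qquad\tau H_2>0\ \mbox{ on }V\times\{s_0\}.$$

Choose $i$ so large that $f_i(P_i)\times\{e\}\subset V$, and consider the homotopy
$$h:P_i\times[0,s_0]\to\exp P_i,\qquad h(z,s)=\pi_iH_1\big((f_i(z),e),s\big).$$
It starts with $h(z,0)=\{z\}$, and by \eqref{e:N} it takes values in $N_i$. For every $x\in V$ we have $H_2(x,s_0)\ne e$, and hence $H_1(x,s_0)\in\up e$ by Proposition~\ref{p:W}. So \eqref{e:N} shows that $h(z,s_0)\in N_i^*$ for all $z\in P_i$. This contradicts Corollary~\ref{c:nbhd}(1).
\end{proof}

Passing to the countable power spreads the bad point over the whole space.

\begin{cor}\label{c:power}
There is a Peano semilattice in which no non-empty open set is contractible in the whole space.
\end{cor}

\begin{proof}
Take the countable power $S^\w$ of the semilattice from Theorem~\ref{t:main}. A non-empty open set $U\subset S^\w$ contains a slice obtained by fixing all coordinates but one. If $U$ were contractible in $S^\w$, then restricting the homotopy to this slice and projecting it to the free coordinate would give a contraction of $S$.
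\end{proof}

A Peano semilattice with an identity is contractible. Indeed, being compact it has a zero, and a path $\gamma$ from the identity to the zero gives the contraction $(x,s)\mapsto x\vee\gamma(s)$. An identity does not help locally.

\begin{thm}\label{t:unit}
There is a Peano semilattice with an identity that is not locally contractible.
\end{thm}

\begin{proof}
By Proposition~\ref{p:W}, the set $\up e\subset T$ is a Peano semilattice with the identity $e$. Suppose that the neighborhood $V=\{x\in\up e:\tau(x)<1\}$ of $e$ contains a neighborhood $U$ of $e$ in $\up e$ that is contractible in $V$. For large $i$ we have $g_i(P_i)\subset U$, so $g_i:P_i\to V$ is null-homotopic. By \eqref{e:N} the projection $\pi_i$ maps $V$ into $N_i^*$. Hence the map $\pi_ig_i:z\mapsto\{z,*_i\}$ is null-homotopic in $N_i^*$, contrary to Corollary~\ref{c:nbhd}(2).
\end{proof}

\begin{rem}
The semilattice $S$ of Theorem~\ref{t:main} has trivial homotopy groups, like every Peano semilattice. Since it is not contractible, Whitehead's theorem shows that it does not have the homotopy type of a CW-complex, and hence not that of an absolute neighborhood retract. The contraction described before Theorem~\ref{t:unit} also shows that the space $S$ admits no continuous multiplication with both a zero and an identity.
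\end{rem}

\section{Open problems}

The obstruction in Theorem~\ref{t:main} is carried by arbitrarily small neighborhoods of one point, so it gives no information about maps of $S$ into polyhedra.

\begin{prob}
Does every compact connected topological semilattice have trivial shape?
\end{prob}

The Peano semilattices covered by the classical theorems are absolute retracts and therefore have the fixed point property.

\begin{prob}
Does every Peano semilattice have the fixed point property?
\end{prob}

Our examples contain Hilbert cubes, while finite-dimensional examples do not exist.

\begin{prob}
Is every weakly infinite-dimensional Peano semilattice contractible?
\end{prob}

\end{document}
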